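\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{art}[prop]{}

\newcommand{\kcirc}{{K^\circ}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ocal}{{\mathscr O}}
\newcommand{\Ucal}{{\mathscr U}}
\newcommand{\Vcal}{{\mathscr V}}
\newcommand{\Xcal}{{\mathscr X}}
\newcommand{\Ycal}{{\mathscr Y}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A short proof of the classification of normal toric varieties\\ over a valuation ring of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gubler and Soto showed that the normal toric varieties over a valuation ring of rank one correspond to certain polyhedral fans. Most of their work goes into a version of Sumihiro's theorem, for which they use intersection theory on formal schemes and an equivariant projective embedding. We deduce this version from Gauss's lemma, over a valuation ring of any rank, and obtain an elementary and self-contained proof of the classification.
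\end{abstract}

\tableofcontents

\section{Introduction}

The description of normal toric varieties over a field by fans has two halves. The affine ones are given by cones, which is a statement about graded algebras. To pass to the general case, one needs an invariant affine open neighbourhood of each point, and this is provided by a theorem of Sumihiro \cite{Su1}. Both halves were carried over to discrete valuation rings in Kempf--Knudsen--Mumford--Saint-Donat \cite[Chapter IV]{KKMS}.

Tropical geometry calls for more general base rings. Let $(K,v)$ be a valued field with value group $\Gamma\subset\R$ and valuation ring $\kcirc$, and let $\T$ be a split torus over $\kcirc$ with cocharacter lattice $N$. Gubler \cite{Gu} attached a normal affine $\T$-toric scheme $\Vcal_\sigma$ to each $\Gamma$-admissible cone $\sigma\subset N_\R\times\R_+$, and a normal $\T$-toric scheme $\Ycal_\Sigma$ to each fan $\Sigma$ of such cones. The definitions are recalled in \S\ref{sec:toric} and \S\ref{sec:cones}. Gubler and Soto \cite{GS} proved that this construction produces all normal $\T$-toric varieties over $\kcirc$. Their classification underlies, for instance, the work of Friedenberg \cite{Fr} on equivariant completions.

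The difficulty lies in Sumihiro's theorem, because $\kcirc$ is usually not noetherian. The relative version in \cite{Su2} assumes a noetherian base, Brion's generalization \cite{Br} concerns varieties over a field, and the general theorems of Alper--Hall--Rydh \cite{AHR} provide \'etale neighbourhoods. The only proof we know in the present setting is that of \cite{GS}, which adapts the classical strategy. It develops a theory of divisors over $\kcirc$ from Knaf's results on normal varieties and from intersection theory on admissible formal schemes. It then constructs an ample line bundle on an invariant open subset, linearizes it, and concludes by studying the orbits of a projective toric variety.

The purpose of this paper is to give a proof which needs none of these steps. It uses basic facts on valuations, flatness and convex polyhedra, and no result of \cite{GS} or \cite{Gu}.

We now state the results and explain the plan. In \S\ref{sec:toric}, we describe affine toric varieties and their invariant open subsets by monomials. In \S\ref{sec:cones}, we translate this into convex geometry. We say that a $\Gamma$-admissible cone $\sigma$ is \emph{of finite type} if $v$ is discrete or if all vertices of $\sigma\cap(N_\R\times\{1\})$ belong to $N_\Gamma\times\{1\}$.

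\begin{theorem}[Gubler--Soto]\label{thm:affine}
The assignment $\sigma\mapsto\Vcal_\sigma$ is a bijection from the $\Gamma$-admissible cones of finite type in $N_\R\times\R_+$ onto the isomorphism classes of normal affine $\T$-toric varieties over $\kcirc$.
\end{theorem}

As in \cite{KKMS} and \cite{GS}, this rests on the duality of cones. The approximation argument of \cite[\S4]{GS} is replaced by the remark that a linear function on a rational polytope attains its minimum at a rational point. A similar rational form of Farkas' lemma appears in \cite[\S2]{Fr}.

The new step is in \S\ref{sec:local}. Let $f$ be a rational function on a normal toric variety which is regular at a point $y$, and write $f=p/q$ with coprime Laurent polynomials $p$ and $q$. The function $(t,x)\mapsto p(tx)/q(tx)$ is regular at $(1,y)$. As a fraction in $t$ it is still in lowest terms, and its coefficients are the monomials occurring in $p$ and $q$. Gauss's lemma then shows that, after division by one of them, all these monomials are regular at $y$ and $q$ is a unit at $y$. Hence the local ring at $y$ is also a local ring of an \emph{affine} toric variety. In \S\ref{sec:proof}, we check that the local rings shared by two toric varieties form an invariant open subset of both. This gives Sumihiro's theorem:

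\begin{theorem}\label{thm:sumihiro}
Let $\kcirc$ be a valuation ring of arbitrary rank. Then every normal $\T$-toric variety over $\kcirc$ is covered by $\T$-invariant affine open subsets.
\end{theorem}

For $\Gamma\subset\R$, this is \cite[Theorem 2]{GS}. The case of higher rank, which requires no change in our proof, was left open by Foster and Ranganathan \cite[\S1.4]{FR}. The form of Gauss's lemma that we use goes back to Kronecker and Dedekind (see \cite{Ed}). Treating an equivariant embedding as a set of local rings in a fixed function field is the point of view of Luna and Vust \cite{LV}.

Returning to $\Gamma\subset\R$, we deduce the classification at the end of \S\ref{sec:proof}.

\begin{theorem}[Gubler--Soto]\label{thm:main}
The assignment $\Sigma\mapsto\Ycal_\Sigma$ is a bijection from the fans in $N_\R\times\R_+$ consisting of $\Gamma$-admissible cones of finite type onto the isomorphism classes of normal $\T$-toric varieties over $\kcirc$.
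\end{theorem}

\begin{center}
{\it Notation}
\end{center}

We fix a field $K$ with a valuation $v$, value group $\Gamma=v(K^\times)$ and valuation ring $\kcirc$. The valuation may be trivial, and it is called discrete if $\Gamma\cong\Z$. The hypothesis $\Gamma\subset\R$ is needed only in \S\ref{sec:cones} and for Theorem \ref{thm:main}. Products and morphisms of schemes are over $\kcirc$. The symbols $\Z_+$ and $\R_+$ include $0$, and fans are finite and non-empty.

Let $M$ and $N$ be dual lattices of rank $n$, and let $N_\R=N\otimes\R$ and $N_\Gamma=N\otimes\Gamma$. We put $\T=\Spec\kcirc[M]$ and $T=\Spec K[M]$, and we write $F$ for the fraction field of $K[M]$. A \emph{monomial} of degree $u\in M$ is an element $a\chi^u$ with $a\in K^\times$. The \emph{terms} of $p\in K[M]$ are the summands of its decomposition $p=\sum_u p_u$ with $p_u\in K\chi^u$. For a ring $B$, we denote the group ring of $M$ over $B$ by $B[t^{\pm1}]=\bigoplus_{u\in M}Bt^u$.

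By \emph{Gauss's lemma} we mean the following fact. If $w$ is a valuation of a field $L$ with values in a totally ordered abelian group, and $\omega$ is a homomorphism from $M$ to this group, then $\sum c_ut^u\mapsto\min_u\,(w(c_u)+\omega(u))$ defines a valuation of $L[t^{\pm1}]$, and hence of its fraction field.

\section{Toric schemes and their invariant open subsets}\label{sec:toric}

In this section, $v$ has any rank and normality plays no role. After the definitions, we record what the usual dictionary between torus actions and gradings says about affine toric varieties.

\begin{definition}
A \emph{$\T$-toric scheme} is an integral, separated, flat $\kcirc$-scheme $\Ycal$ with an open immersion of $T$ into its generic fibre and an action $\alpha\colon\T\times\Ycal\to\Ycal$ extending the multiplication of $T$. It is a \emph{$\T$-toric variety} if it is of finite type over $\kcirc$. Isomorphisms are required to be equivariant and to be the identity on $T$. An open subset $\Ucal\subset\Ycal$ is \emph{invariant} if $\alpha(\T\times\Ucal)\subset\Ucal$.
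\end{definition}

\begin{art}\label{generic}
Every $\T$-toric scheme $\Ycal$ has function field $F$. We view its local rings, and the rings of its non-empty affine open subsets $\Spec B$, as subrings of $F$. The product $\T\times\Ycal$ is integral and is covered by the schemes $\Spec B[t^{\pm1}]$. The map $\alpha^*$ on function fields does not depend on $\Ycal$, since
\begin{equation}\label{coaction}
\alpha^*p=\sum_u p_u\,t^u\qquad(p\in K[M]).
\end{equation}
Two morphisms from an integral scheme to a separated scheme coincide if their restrictions to the generic point do. So there is at most one morphism between two $\T$-toric schemes which induces the identity on $F$, and it is automatically equivariant and the identity on $T$.

The involution $(t,y)\mapsto(t^{-1},ty)$ of $\T\times\Ycal$ exchanges $\alpha$ with the second projection. Hence $\alpha$ is flat, and $\alpha^{-1}(\Ucal)=\T\times\Ucal$ for every invariant open subset $\Ucal$. If $\Ucal$ is non-empty, then it meets the orbit $T$ and so contains it. Thus $\Ucal$ is again a $\T$-toric scheme.
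\end{art}

\begin{lemma}\label{algebras}
The affine $\T$-toric varieties are the schemes $\Spec\kcirc[G]$, where $G$ is a finite set of monomials such that $\kcirc[G]$ has fraction field $F$. The degrees of the elements of such a set $G$ generate the group $M$.
\end{lemma}

\begin{proof}
If $\Spec A$ is a $\T$-toric variety, then $A\subset K[M]$ and $\alpha^*A\subset A[t^{\pm1}]$. By \eqref{coaction}, $A$ contains the terms of its elements, so it is generated by finitely many monomials.

Conversely, let $A=\kcirc[G]$ have fraction field $F$. It is torsion free, hence flat over $\kcirc$, and \eqref{coaction} defines an action on $\Spec A$. Each $\chi^u$ satisfies $\chi^uq=p$ with non-zero $p,q\in A$. Comparing terms, we see that the degrees of the elements of $G$ generate $M$. Therefore $K[M]$ arises from $A\otimes_\kcirc K$ by inverting these elements, and $T$ is open in the generic fibre.
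\end{proof}

\begin{lemma}\label{opens}
Let $\Vcal=\Spec A$ be an affine $\T$-toric variety.
\begin{itemize}
\item[(a)] The invariant open subsets of $\Vcal$ are the unions of sets $D(g)=\Spec A[g^{-1}]$ for monomials $g\in A$.
\item[(b)] Every covering of $\Vcal$ by invariant open subsets has $\Vcal$ as a member.
\item[(c)] Every non-empty invariant affine open subset of $\Vcal$ equals $D(g)$ for a monomial $g\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The sets $D(g)$ are invariant by \eqref{coaction}. Let $Z$ be the complement of an invariant open subset and let $I\subset A$ be its radical ideal. By \ref{generic}, $\alpha$ maps $\T\times Z$ into $Z$. So for $p\in I$, the image of $\alpha^*p$ in the reduced ring $(A/I)[t^{\pm1}]$ is zero. This means that all terms of $p$ lie in $I$. Hence $I$ is generated by monomials.

(b) By (a), we may assume that the covering consists of sets $D(g_i)$ with monomials $g_i$. Then $1$ is a finite sum $\sum g_ih_i$ with $h_i\in A$. Keeping only the terms of degree $0$, we may assume that all $g_ih_i$ lie in $K$. One of them has valuation $\le0$, so its inverse lies in $\kcirc\subset A$. For this index, $D(g_i)=\Vcal$.

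(c) Such a subset is itself an affine $\T$-toric variety. Apply (b) to its covering from (a).
\end{proof}

\section{Cones and affine toric varieties}\label{sec:cones}

In this section, we assume $\Gamma\subset\R$. Everything is derived from Lemma \ref{closure}, which computes the integral closure of an algebra generated by monomials. The facts \ref{faces}--\ref{finite} concern the construction of $\Vcal_\sigma$ and $\Ycal_\Sigma$. They are due to Gubler \cite[\S\S6--7]{Gu} and are taken from there in \cite{GS}; we include the short proofs for completeness. The section ends with the proof of Theorem \ref{thm:affine}.

\begin{art}\label{cones}
A monomial $g=a\chi^u$ defines the linear form $\ell_g(\omega,s)=\langle u,\omega\rangle+s\,v(a)$ on $N_\R\times\R$, and $\ell_{gh}=\ell_g+\ell_h$. For a set $G$ of monomials, put
\[
\sigma(G)=\{(\omega,s)\in N_\R\times\R_+\mid \ell_g(\omega,s)\ge0\text{ for all }g\in G\}.
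\]
A cone is \emph{$\Gamma$-admissible} if it contains no line and has the form $\sigma(G)$ with $G$ finite. For $\sigma=\sigma(G)$, let $K[M]^\sigma$ be the $\kcirc$-algebra of all sums of monomials $g$ with $\ell_g\ge0$ on $\sigma$, and let $\Vcal_\sigma=\Spec K[M]^\sigma$. As $G\subset K[M]^\sigma$, the set of all monomials in $K[M]^\sigma$ also cuts out $\sigma$. Thus the algebra $K[M]^\sigma$ determines $\sigma$.

If $v$ is trivial, the $\Gamma$-admissible cones are the products $\tau\times\R_+$, where $\tau\subset N_\R$ is a rational cone containing no line. In this case, we count as faces only the products of faces of $\tau$ with $\R_+$, since the others are not $\Gamma$-admissible. Fans are understood accordingly.
\end{art}

\begin{lemma}\label{closure}
Let $G$ be a finite set of monomials and let $\sigma=\sigma(G)$. Then every monomial in $K[M]^\sigma$ has a positive power in $\kcirc[G]$, and $K[M]^\sigma$ is the integral closure of $\kcirc[G]$ in $F$.
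\end{lemma}

\begin{proof}
Let $g_i=a_i\chi^{u_i}$ $(1\le i\le k)$ be the elements of $G$, and let $g=a\chi^u$ be a monomial in $K[M]^\sigma$. By Farkas' lemma \cite[\S1.2]{Fu}, $\ell_g$ is a non-negative linear combination of the forms $\ell_{g_i}$ and $s$ which define $\sigma$. So there is $\lambda\in\R_+^k$ with
\[
u=\sum\lambda_iu_i,\qquad v(a)\ge\sum\lambda_iv(a_i).
\]
Fix an integer $c$ with $\lambda\in[0,c]^k$. The solutions in $[0,c]^k$ of the equation on the left form a polytope with rational vertices, on which $\sum\lambda_iv(a_i)$ attains its minimum at a vertex. We may therefore assume that $d\lambda\in\Z_+^k$ for some integer $d\ge1$. Then $g^d/\prod g_i^{d\lambda_i}$ lies in $K$ and has valuation $\ge0$. This proves the first claim, and shows that $K[M]^\sigma$ is integral over $\kcirc[G]$.

By Gauss's lemma, each $(\omega,s)\in\sigma$ gives a valuation of $F$ with $p\mapsto\min_{p_u\ne0}\ell_{p_u}(\omega,s)$ on $K[M]$. The algebra $K[M]^\sigma$ is the intersection of $K[M]$ with the corresponding valuation rings, so it is integrally closed in $F$.
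\end{proof}

\begin{corollary}\label{faces}
The faces of a $\Gamma$-admissible cone $\sigma$ are the cones $\sigma_g=\sigma\cap\{\ell_g=0\}$ for monomials $g\in K[M]^\sigma$. They are $\Gamma$-admissible, and $\Vcal_{\sigma_g}$ is the open subset $D(g)$ of $\Vcal_\sigma$.
\end{corollary}

\begin{proof}
Write $\sigma=\sigma(G)$ with $G$ finite. If $v$ is non-trivial, we add to $G$ an element of $K^\times$ of positive valuation, which accounts for the inequality $s\ge0$. Any face is then obtained by setting $\ell_h=0$ for all $h$ in some subset of $G$, and we take for $g$ the product of these $h$. Conversely, each $\sigma_g$ is a face and equals $\sigma(G\cup\{g^{-1}\})$. The ring $K[M]^\sigma[g^{-1}]$ is integrally closed in $F$ and integral over $\kcirc[G,g^{-1}]$, so it is $K[M]^{\sigma_g}$ by Lemma \ref{closure}.
\end{proof}

\begin{art}\label{gluing}
The algebra of the smallest face of a $\Gamma$-admissible cone $\sigma$ is $K[M]$. Hence $T$ is open in $\Vcal_\sigma$, and $\Vcal_\sigma$ is a normal $\T$-toric scheme with the action \eqref{coaction}.

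Let $\Sigma$ be a fan of $\Gamma$-admissible cones. Since $\sigma_g\cap\sigma_h=\sigma_{gh}$ and $D(g)\cap D(h)=D(gh)$, the schemes $\Vcal_\sigma$, $\sigma\in\Sigma$, glue along the $\Vcal_{\sigma\cap\sigma'}$ to a scheme $\Ycal_\Sigma$. To see that it is separated, let $\sigma=\sigma(G)$ and $\sigma'=\sigma(G')$ be in $\Sigma$, with $G,G'$ finite, and write $\sigma\cap\sigma'=\sigma_g$. Lemma \ref{closure} gives $g^{-d}\in\kcirc[G\cup G']$ for some $d\ge1$. As $g^{-1}=g^{d-1}g^{-d}$, the algebra $K[M]^{\sigma\cap\sigma'}=K[M]^\sigma[g^{-1}]$ is generated by $K[M]^\sigma$ and $K[M]^{\sigma'}$, as required. Thus $\Ycal_\Sigma$ is a normal $\T$-toric scheme.
\end{art}

\begin{prop}\label{finite}
A $\Gamma$-admissible cone $\sigma$ is of finite type if and only if the $\kcirc$-algebra $K[M]^\sigma$ is finitely generated.
\end{prop}

\begin{proof}
We use Gordan's lemma \cite[\S1.2]{Fu}: the lattice points of a rational polyhedral cone form a finitely generated monoid. Up to units of $\kcirc$, the monomials $a\chi^u$ of $K[M]^\sigma$ correspond to the points $(u,v(a))$ of $M\times\Gamma$ in the dual cone of $\sigma$. If $v$ is discrete, this cone is rational for the lattice $M\times\Gamma$ and we are done.

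Assume that $v$ is not discrete and put $\Delta=\{\omega\mid(\omega,1)\in\sigma\}$. If $\Delta$ is empty, then $\sigma=\tau\times\{0\}$ with $\tau$ rational. In this case $K[M]^\sigma=K[\check\tau\cap M]$ is finitely generated over $K$, and $K=\kcirc[\pi^{-1}]$ for any $\pi\in K^\times$ with $v(\pi)>0$.

Now let $\Delta$ be non-empty, so that $\sigma$ is the closed cone over $\Delta\times\{1\}$. For a vertex $\omega$ of $\Delta$, let $S_\omega$ be the set of $u\in M$ which attain their minimum over $\Delta$ at $\omega$. It consists of the lattice points of an $n$-dimensional rational cone, so it is a finitely generated monoid which generates the group $M$. Since $\Delta$ contains no line, a linear form bounded below on $\Delta$ attains its minimum at a vertex. Hence a monomial $g$ of degree $u$ lies in $K[M]^\sigma$ if and only if $u\in S_\omega$ and $\ell_g(\omega,1)\ge0$ for some vertex $\omega$.

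Suppose that all vertices lie in $N_\Gamma$. For each vertex $\omega$ and each of finitely many generators $u$ of $S_\omega$, choose a monomial $g$ of degree $u$ with $\ell_g(\omega,1)=0$. By the criterion above, these monomials generate $K[M]^\sigma$.

Conversely, suppose that $K[M]^\sigma$ is generated by monomials $h_1,\dots,h_r$, and let $\omega$ be a vertex. If $v$ is trivial, then $\omega=0$. Otherwise $\Gamma$ is dense in $\R$. Choose $\varepsilon>0$ smaller than all positive numbers among the $\ell_{h_j}(\omega,1)$. For $u\in S_\omega$, there is a monomial $g$ of degree $u$ with $0\le\ell_g(\omega,1)<\varepsilon$. It lies in $K[M]^\sigma$, so it is a sum of monomials $b\prod h_j^{n_j}$ of degree $u$ with $b\in\kcirc$ and $n_j\in\Z_+$. By the ultrametric inequality, one of them satisfies $v(b)+\sum n_j\ell_{h_j}(\omega,1)<\varepsilon$, and so involves only generators with $\ell_{h_j}(\omega,1)=0$. On the degrees of such generators, $\omega$ takes values in $\Gamma$. Therefore $\langle u,\omega\rangle\in\Gamma$ for all $u\in S_\omega$, and $\omega\in N_\Gamma$.
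\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
The map is well defined by \ref{gluing} and Proposition \ref{finite}. It is injective because isomorphisms induce the identity on $F$ and $K[M]^\sigma$ determines $\sigma$. By Lemma \ref{algebras}, a normal affine $\T$-toric variety has the form $\Spec\kcirc[G]$, and by Lemma \ref{closure} it equals $\Vcal_{\sigma}$ for $\sigma=\sigma(G)$. A line through $0$ in $\sigma$ would lie in $N_\R\times\{0\}$ and be orthogonal to the degrees of the elements of $G$. This is impossible, as these generate $M$. So $\sigma$ is $\Gamma$-admissible, and it is of finite type by Proposition \ref{finite}.
\end{proof}

\section{The local rings of a normal toric variety}\label{sec:local}

In this section, $v$ again has any rank. We fix a normal $\T$-toric variety $\Ycal$ and a point $y\in\Ycal$. The local ring $R=\Ocal_{\Ycal,y}$ is integrally closed with fraction field $F$. Our aim is Corollary \ref{model}, which says that $R$ is a localization of an algebra generated by finitely many monomials. Normality enters only through the following classical lemma of Kronecker.

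\begin{lemma}\label{kronecker}
Let $H_1,H_2\in F[t^{\pm1}]$ satisfy $H_1H_2\in R[t^{\pm1}]$. Then $c_1c_2\in R$ for every coefficient $c_1$ of $H_1$ and every coefficient $c_2$ of $H_2$.
\end{lemma}

\begin{proof}
Let $w$ be a valuation of $F$, of any rank, which is non-negative on $R$. Extend it to $F[t^{\pm1}]$ by taking the minimum over the coefficients. By Gauss's lemma,
\[
w(c_1c_2)\ge w(H_1)+w(H_2)=w(H_1H_2)\ge0 .
\]
Being integrally closed, $R$ is the intersection of the valuation rings of $F$ containing it \cite[Theorem 10.4]{Ma}. The claim follows.
\end{proof}

\begin{prop}\label{key}
Every $f\in R$ can be written as $f=p/q$ with $p,q\in K[M]$, where all terms of $p$ and $q$ lie in $R$ and $q$ is a unit of $R$.
\end{prop}

\begin{proof}
Write $f=p/q$ with $p$ and $q$ coprime in the factorial ring $K[M]$. We will show that it suffices to divide both by a suitable term of $q$.

Let $(1,y)\in\T\times\Ycal$ be the image of $y$ under the unit section. Since $\alpha(1,y)=y$, the function $\alpha^*f$ lies in the local ring at $(1,y)$. This means that
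\begin{equation}\label{fraction}
\frac{\alpha^*p}{\alpha^*q}=\frac PQ\qquad\text{with } P,Q\in R[t^{\pm1}]\text{ and }Q(1)\in R^\times,
\end{equation}
where $Q(1)$ is the sum of the coefficients of $Q$.

The map $\alpha^*\colon K[M]\to F[t^{\pm1}]$ is flat. Indeed, it is the extension of scalars from $K$ to $F$, sending $\chi^u$ to $t^u$, followed by the $F$-automorphism $t^u\mapsto\chi^ut^u$. Multiplication by $p$ is injective on $K[M]/(q)$, so multiplication by $\alpha^*p$ is injective on $F[t^{\pm1}]/(\alpha^*q)$. By \eqref{fraction}, it follows that $\alpha^*q$ divides $Q$. Thus there is $H\in F[t^{\pm1}]$ with
\[
P=H\cdot\sum_up_ut^u,\qquad Q=H\cdot\sum_uq_ut^u .
\]
By Lemma \ref{kronecker}, we have $hp_u\in R$ and $hq_u\in R$ for all $u\in M$ and all coefficients $h$ of $H$.

The unit $Q(1)=H(1)\,q$ is the sum of the elements $hq\in R$, where $h$ runs over the coefficients of $H$. Since $R$ is local, $hq$ is a unit for one such $h$. For the same reason, one summand $hq_m$ of $hq=\sum_uhq_u$ is a unit. We obtain
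\[
\frac{p_u}{q_m}=\frac{hp_u}{hq_m}\in R,\qquad
\frac{q_u}{q_m}=\frac{hq_u}{hq_m}\in R,\qquad
\frac{q}{q_m}=\frac{hq}{hq_m}\in R^\times .
\]
As $q_m$ is a monomial, $p/q_m$ and $q/q_m$ belong to $K[M]$ and have the required properties.
\end{proof}

\begin{corollary}\label{model}
There are an affine $\T$-toric variety $\Xcal$ and a point $x\in\Xcal$ such that $\Ocal_{\Xcal,x}=\Ocal_{\Ycal,y}$ as subrings of $F$.
\end{corollary}

\begin{proof}
Let $\Spec B$ be an affine open neighbourhood of $y$. Apply Proposition \ref{key} to finitely many generators of the $\kcirc$-algebra $B$, and let $A\subset R$ be the $\kcirc$-algebra generated by the terms of all the numerators and denominators. Let $x\in\Spec A$ be the intersection of $A$ with the maximal ideal of $R$. The denominators are not in $x$, so the localization $A_x$ satisfies $B\subset A_x\subset R$. An element of $A_x$ which is a unit in $R$ is a unit in $A_x$. Since $R$ is a localization of $B$, we get $A_x=R$. In particular, $A$ has fraction field $F$, and $\Xcal=\Spec A$ is a $\T$-toric variety by Lemma \ref{algebras}.
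\end{proof}

\section{Proof of Sumihiro's theorem and of the classification}\label{sec:proof}

It remains to extend the equality of local rings in Corollary \ref{model} to invariant neighbourhoods. This is done in the next proposition, which needs no hypothesis on normality or on the rank of $v$. Theorem \ref{thm:sumihiro} follows at once. We then read off the fan of a normal toric variety from its invariant affine open subsets.

\begin{prop}\label{common}
Let $\Xcal$ and $\Ycal$ be $\T$-toric varieties. Let $\Ucal\subset\Xcal$ and $\Ucal'\subset\Ycal$ be the sets of points whose local ring, as a subring of $F$, is also a local ring of the other variety. Then $\Ucal$ and $\Ucal'$ are open and invariant, and they are isomorphic as $\T$-toric schemes. The isomorphism maps $x$ to $y$ whenever $\Ocal_{\Xcal,x}=\Ocal_{\Ycal,y}$.
\end{prop}

\begin{proof}
Suppose that $\Ocal_{\Xcal,x}=\Ocal_{\Ycal,y}$, and choose affine open neighbourhoods $\Spec A$ of $x$ and $\Spec B$ of $y$. As $A$ and $B$ are finitely generated, there are $a\in A$ and $b\in B$, both units in the common local ring, with $B\subset A[a^{-1}]$ and $A\subset B[b^{-1}]$. Then $A[a^{-1}][b^{-1}]=B[b^{-1}][a^{-1}]$. So the identity of $F$ induces an isomorphism between open neighbourhoods of $x$ and $y$, and it maps $x$ to $y$. Hence $\Ucal$ and $\Ucal'$ are open. By \ref{generic}, these local isomorphisms glue, and so do their inverses. We get an isomorphism $\Ucal\cong\Ucal'$ inducing the identity on $F$.

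Let $z\in\T\times\Ucal$ and $z'\in\T\times\Ucal'$ be corresponding points, and let $S$ be their common local ring. The local homomorphism $\alpha^*\colon\Ocal_{\Xcal,\alpha(z)}\to S$ is flat by \ref{generic}, hence faithfully flat. So every ideal of $\Ocal_{\Xcal,\alpha(z)}$ is the contraction of its extension to $S$ \cite[Theorem 7.5]{Ma}. Applied to the ideal generated by the denominator of a fraction, this gives
\[
\Ocal_{\Xcal,\alpha(z)}=\{f\in F\mid\alpha^*f\in S\}.
\]
The same argument shows that the right hand side equals $\Ocal_{\Ycal,\alpha(z')}$. Therefore $\alpha(z)\in\Ucal$ and $\alpha(z')\in\Ucal'$, which proves invariance. By \ref{generic}, $\Ucal\cong\Ucal'$ is an isomorphism of $\T$-toric schemes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sumihiro}]
Let $y$ be a point of a normal $\T$-toric variety $\Ycal$. Choose $x\in\Xcal$ as in Corollary \ref{model}, and let $\Ucal\cong\Ucal'$ be as in Proposition \ref{common}. Since $\Xcal$ is affine, Lemma \ref{opens}(a) yields a monomial $g$ with $x\in D(g)\subset\Ucal$. The image of $D(g)$ in $\Ucal'\subset\Ycal$ is an invariant affine open neighbourhood of $y$.
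\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now $\Gamma\subset\R$. Let $\Ycal$ be a normal $\T$-toric variety. By Theorem \ref{thm:affine}, each non-empty invariant affine open subset of $\Ycal$ is isomorphic to $\Vcal_\sigma$ for a unique $\Gamma$-admissible cone $\sigma$ of finite type. By \ref{generic}, the subset is determined by $\sigma$, and we identify it with $\Vcal_\sigma$. Let $\Sigma(\Ycal)$ be the set of these cones. It depends only on the isomorphism class of $\Ycal$. We show that $\Ycal\mapsto\Sigma(\Ycal)$ is the required inverse.

By Lemma \ref{opens}(c) and Corollary \ref{faces}, the non-empty invariant affine open subsets of $\Vcal_\sigma$ correspond to the faces of $\sigma$. If $\Vcal_{\sigma_1},\dots,\Vcal_{\sigma_r}$ cover $\Ycal$, then by Lemma \ref{opens}(b) every invariant affine open subset lies in one of them. Hence
\begin{equation}\label{allfaces}
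\Ycal=\Vcal_{\sigma_1}\cup\dots\cup\Vcal_{\sigma_r}\quad\Longrightarrow\quad
\Sigma(\Ycal)=\{\text{faces of }\sigma_1,\dots,\sigma_r\}.
\end{equation}
Such a covering exists by Theorem \ref{thm:sumihiro} and quasi-compactness. So $\Sigma(\Ycal)$ is finite, non-empty and closed under taking faces.

Let $\sigma=\sigma(G)$ and $\sigma'=\sigma(G')$ be in $\Sigma(\Ycal)$, with $G,G'$ finite. As $\Ycal$ is separated, the invariant open subset $\Vcal_\sigma\cap\Vcal_{\sigma'}$ is affine, and its ring is generated by $K[M]^\sigma$ and $K[M]^{\sigma'}$. This ring is integral over $\kcirc[G\cup G']$, and it is integrally closed in $F$ because $\Ycal$ is normal. Lemma \ref{closure} gives
\[
\Vcal_\sigma\cap\Vcal_{\sigma'}=\Vcal_{\sigma\cap\sigma'}.
\]
In particular, $\sigma\cap\sigma'$ is a face of both $\sigma$ and $\sigma'$. Thus $\Sigma(\Ycal)$ is a fan, and $\Ycal$ is glued from the $\Vcal_\sigma$ exactly as in \ref{gluing}. This means that $\Ycal\cong\Ycal_{\Sigma(\Ycal)}$.

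Conversely, let $\Sigma$ be a fan of $\Gamma$-admissible cones of finite type. Then $\Ycal_\Sigma$ is a normal $\T$-toric variety by \ref{gluing} and Proposition \ref{finite}, and \eqref{allfaces} shows that $\Sigma(\Ycal_\Sigma)=\Sigma$.
\end{proof}

\end{document}
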